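# The Optimal Feedback Rate in Interference-Limited Cellular Systems without Data Sharing Is Linear in the Coherence Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Poisson cellular downlink with $N$ antennas per base station, $K$ single-antenna users per cell, and pathloss exponent $\beta>2$. Each user sends $B$ bits of channel feedback per coherence block. Base stations may exchange this feedback but do not share user data. We show that the interference-limited capacity per cell, over all quantizers and all codes, is within a constant of
$$\frac{NK}{N+K}\Big(\frac\beta2-1\Big)\log_2B .$$
The constant depends on neither $B$ nor the coherence time. The lower bound uses ergodic interference alignment on quantized channels. The upper bound shows that unreported interference acts as Gaussian noise for every code, through a central limit theorem whose error per symbol does not depend on the block length. It follows that the feedback which maximizes the net spectral efficiency grows linearly with the coherence time. For single-cell precoding it was known to grow logarithmically.

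## I. Introduction

How much channel state information (CSI) should a cellular user feed back? When base stations (BSs) encode separately, two kinds of interference determine the answer:

- *Reported interference*: A BS may know its channel to a neighboring user. It still lacks the data of other cells, so it can only steer or align its own signal.
- *Unreported interference*: A finite number of bits describes only the strongest links. The power arriving over the other links grows with the transmit power.

Existing analyses fix a precoder and treat the remaining interference as noise. They leave open whether a better code would need less feedback, or would profit from much more. This paper answers the question for all codes, up to a constant gap in capacity.

### A. Related Work

For an isolated cell, zero forcing (ZF) retains its multiplexing gain if the number of feedback bits grows linearly with the SNR in decibels [2]. Park, Lee, Andrews, and Heath [1] moved the question to a Poisson network and charged the feedback against the downlink rate. For coherence time $T$, they obtained about $(N-1)\log_2T$ bits for maximum ratio transmission (MRT) and $(N-1)\frac\beta2\log_2T$ bits for ZF. The ZF analysis was refined in [3]. In these works a user describes only its serving channel.

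Feedback on interfering links was studied for coordinated beamforming in [4], [5]. For BSs that share data, achievable rates with bits allocated by distance were derived in [6], [7], and our quantizer follows that principle. Lozano, Heath, and Andrews [8] argued that the spectral efficiency of a large network saturates at high power. None of these works bounds arbitrary downlink codes with finite-rate feedback.

Interference alignment [9] avoids saturation in finite networks with accurate CSI. The factor $NK/(N+K)$ is known from degrees-of-freedom analyses of such networks [10], [11]. Alignment with limited feedback was studied in [13]. Our scheme adapts the ergodic alignment of [12].

Converses with imperfect CSI were given in [14], [15]. They concern a fixed number of users at high SNR. The aligned image sets argument of [15] also assumes a bounded joint density of the fading over time, which excludes coherence times longer than one symbol [16]. Long blocks are exactly the case in which feedback is worth its cost.

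Our converse borrows the idea of decomposing a measure at small entropy cost [17]. It also uses martingale couplings for central limit theorems [18], the mimicking theorem of [20], and Wasserstein continuity of entropy [21]. Conditional central limit theorems for Gaussian projections appear in [19], with errors that depend on the output dimension. Lemma 5 below has no such dependence per symbol.

### B. Contributions

Put
$$\kappa=\frac\beta2-1,\qquad \mu=\frac{NK}{N+K}\,\kappa ,$$
and let $R(B)$ be the interference-limited capacity per cell in bits/s/Hz. We prove that, for all $B\ge1$ and all $T\ge1$,
$$\big|R(B)-\mu\log_2B\big|\le c_0 .\tag{1}$$
Here $c_0$ depends only on $N$, $K$, $\beta$, and the law of the user locations within a cell. The upper bound holds at every transmit power.

Consequently, the largest net spectral efficiency and the optimum number of feedback bits satisfy
$$\max_B R_{\rm Net}(B)=\mu\log_2T+O(1),\qquad B^\star=\Theta(T).\tag{2}$$
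The optimum is thus a constant number of feedback bits per downlink symbol.

Section II gives the model. Section III presents the scheme, and Section IV proves the converse. Section V derives (2) and compares it with earlier laws. Section VI concludes.

## II. Models and Metrics

### A. Network Model

The BS locations $\mathbf d_j$ form a Poisson point process. We take its density to be one, since rescaling distances only changes the transmit power. Each BS has $N\ge1$ antennas and serves $K\ge1$ users in its Voronoi cell.

Let $r_k$ be the distance from user $k$ to its BS. We assume that the placement of users is stationary and that $\mathbb E|\ln r_k|<\infty$ for the typical user. Uniform placement in each cell satisfies this assumption.

The $n_\Phi$ BSs in a square window of side $w$ are active, together with their users. All locations are known. The gain $a_{kj}$ from BS $j$ to user $k$ is their distance raised to the power $-\beta$.

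Let $D_{kj}$ be the distance from the BS of user $k$ to BS $j$. Rank these distances as $0=D_{k,(1)}\le D_{k,(2)}\le\cdots$, and define
$$\xi_k=(2+r_k+1/r_k)^\beta,\qquad \chi_k=\xi_k\sup_{l\ge1}\frac{l^{\beta/2}}{(1+D_{k,(l)})^{\beta}} .$$
The serving BS is the nearest one, so the triangle inequality gives
$$\xi_k^{-1}\le a_{kj}(1+D_{kj})^\beta\le\xi_k .\tag{3}$$
In particular, the BS of rank $l$ has gain at most $\chi_kl^{-\beta/2}$, and $\sum_ja_{kj}\le C\chi_k$. Throughout, $C$ denotes a constant depending only on $N,K,\beta$.

Write $w=2^Is$ with $\sqrt B\le s<2\sqrt B$, and divide the window into $4^I$ *squares* of side $s$. A user belongs to the square of its BS. Let $\delta_k$ be the distance from that BS to the boundary of the square, and put $\ell_k=\ln\chi_k+\ln(s/\delta_k)\ge1$. Then
$$\mathbb E\sum_k\ell_k\le c_1w^2,\tag{4}$$
with $c_1$ independent of $B$ and $w$.

To check (4), let $n(t)$ count the BSs within distance $t$ of the typical BS. Then
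$$\sup_t \frac{n(t)}{(1+t)^{2}}\le C+C\sum_{i\ge0}4^{-i}\,|n(2^i)-\pi4^i| ,$$
which has finite mean. Hence $\mathbb E\ln\chi_k<\infty$, and Campbell's formula gives (4).

### B. Signal Model

The fading is constant over blocks of $T$ symbols. In block $b=1,\dots,n$, user $k$ receives the row vector
$$\mathbf y_k(b)=\mathbf g_k(b)\mathbf X(b)+\mathbf z_k(b)\in\mathbb C^{1\times T}.$$
The matrix $\mathbf X(b)$ has one row for each active antenna. An entry of $\mathbf g_k(b)$ belonging to BS $j$ is $\sqrt{a_{kj}}$ times a fading coefficient. All fading coefficients and noise samples are independent $\mathcal{CN}(0,1)$. Each BS has average power at most $P$.

We usually omit $b$. Products are then taken block by block, and squared Frobenius norms are summed over the blocks. The covariance of a row vector $\mathbf z$ is $\mathbb E\,\mathbf z^*\mathbf z$. The symbol $\mathbf G$ denotes all channels in all blocks.

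### C. Feedback Model

User $k$ sends a report $F_k$ with at most $2^{nB}$ values. The report is an arbitrary function of its own channels $\mathbf g_k(1),\dots,\mathbf g_k(n)$. Every BS learns $F=(F_k)_k$. This model covers arbitrary codebooks, feedback on interfering links, memory, and delay. Our scheme will use only $B$ bits about the current block.

The messages $W=(W_k)_k$ are uniform, mutually independent, and independent of the channels. The input of a BS is a function of $F$ and of the messages of *its own* users. Decoders know $\mathbf G$. Remark 1 discusses decoders that know only their own channels.

### D. Performance Metrics

For given locations, the sum capacity is the supremum of the sum rates achievable with vanishing error probability as $n\to\infty$. The supremum is over all feedback maps, encoders, and decoders. Define
$$R_P(B)=\limsup_{w\to\infty}\frac{\mathbb E[\text{sum capacity}]}{w^2},\qquad R(B)=\sup_{P}R_P(B).$$
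Rates in the theorems are in bits. Entropies in the proofs are in nats.

### E. Net Spectral Efficiency

As in [1], each feedback bit costs one bit of downlink throughput. The net spectral efficiency per cell is
$$R_{\rm Net}(B)=R(B)-KB/T .$$

## III. Interference Alignment with Limited Feedback

This section proves the lower bound in (1). Each square runs the scheme separately. Let $\omega=e^{2\pi\mathrm i/(N+K)}$.

### A. Feedback Allocation

**Lemma 1.** *For each integer $L\ge1$, user $k$ has a quantizer with at most $C_1L$ bits per block, where $C_1=C_1(N,K,\beta)\ge1$, with the following properties.*

1. *Coefficients are quantized separately, and only links within the user's square are reported.*
2. *Multiplying a reported coefficient by $\omega$ permutes its labels in cycles of length $N+K$.*
3. *The sum $V_k$ of the conditional variances of the entries of $\mathbf g_k(b)$, given the labels, satisfies*
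$$\mathbb EV_k\le C\chi_k\big(L^{-\kappa}+\delta_k^{-2\kappa}\big).\tag{5}$$

*Proof.* Consider a BS of rank $l\le L$ in the square. For each of its antennas, the user reports which of $N+K$ equal phase sectors contains the fading coefficient. It then rotates the coefficient into the first sector and quantizes it with $R_l=\lceil\frac\beta2\log_2(L/l)\rceil$ bits. A fixed-rate quantizer with mean squared error at most $C2^{-R_l}$ exists [24, Cor. 6.7].

Since $\sum_{l\le L}\log_2(L/l)\le L\log_2e$, the total number of bits is at most $C_1L$. The reported links contribute at most $C\chi_kL\cdot L^{-\beta/2}$ to $\mathbb EV_k$. Ranks above $L$ contribute at most $C\chi_kL^{-\kappa}$. By (3), BSs outside the square contribute at most
$$N\chi_k\sum_l\min(\delta_k^{-\beta},l^{-\beta/2})\le C\chi_k\delta_k^{-2\kappa}.\qquad\square$$

### B. Ergodic Spectral Efficiency Characterization

Call the labels of all users of a square in one block its *state*. Within each cell, number the users $k=1,\dots,K$ and the antennas $m=1,\dots,N$.

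Let $\tau$ multiply the coefficient from antenna $m$ of each BS to its own user $k$ by $\omega^{K+m-k}$, leaving all other coefficients unchanged. This map preserves the law of the state. Its orbits have $N+K$ elements, because the exponent is one for $(k,m)=(K,1)$.

**Lemma 2.** *Suppose that blocks $t=0,\dots,N+K-1$ have states $\tau^tf$. Let antenna $m$ of a BS send*
$$(N+K)^{-1/2}\sum_{v=1}^K\omega^{tv}u_{m,v},$$
*and let each user $k$ form*
$$(N+K)^{-1/2}\sum_t\omega^{-t(K+p)}\mathbf y_k(t),\qquad p=1,\dots,N.$$
*Through the conditional means of the channels, the other BSs contribute zero. The serving BS acts through the $NK\times NK$ matrix*
$$\hat{\mathbf E}_{(k,p),(m,v)}=\hat g_{km}\,\mathbf 1\{k+p=m+v\},$$
*where $\hat g_{km}$ is the conditional mean in state $f$. Up to permutations, $\hat{\mathbf E}$ is block diagonal, and its blocks are square submatrices of $[\hat g_{km}]$.*

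*Proof.* The conditional mean of an interfering link is constant in $t$, and it is zero if the link is unreported. Since $1\le K+p-v\le N+K-1$, the sum over $t$ vanishes for such a link.

A direct link shifts frequency $v$ to $v+K+m-k$. This equals $K+p$ modulo $N+K$ exactly when $k+p=m+v$. For each common value $\sigma$ of these two sums, $m=\sigma-k$ is a bijection between the admissible rows and columns. $\square$

**Theorem 1.** *For all $B,T\ge1$ and $P\ge B^\kappa$,*
$$R_P(B)\ge\mu\log_2B-c_0 .$$
*The same holds with $\liminf$ in the definition of $R_P$. The scheme is causal, and BSs exchange feedback only within their square.*

*Proof.* See Appendix A. $\square$

**Remark 1.** A decoder in this scheme uses only its output and the feedback of its square. If the square has $n_q$ BSs, withholding that feedback reduces the decoder's mutual information by at most $Kn_qB$ bits per block. Since $\mathbb E\sum_qn_q^2\le CBw^2$, the loss is $O(B^2/T)$ per cell. Hence (1) also holds for decoders that know only their own channels, provided $T\ge B^2$.

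## IV. Upper Bound for Arbitrary Codes

Fix the locations and a code. We give the decoders side information about the messages and pay for it in entropy. This side information will make the unreported interference nearly Gaussian. The converse then reduces to a network whose effective SNR is $B^\kappa$.

### A. Stable Side Information

*Side information* means a finite random variable $S$ that includes $F$ and is generated from $(W,F)$ and independent randomness. Given $S$, the messages and channels are independent, and the channels have the same law as given $F$.

Fix a square $q$. For $0\le i\le I$, let $\mathbf c_i$ be the center of the dyadic square of side $s_i=2^is$ containing $q$. Put
$$\lambda_{ij}=(s_i+|\mathbf d_j-\mathbf c_i|)^{-\beta},$$
and let $\boldsymbol\Lambda_i$ be the diagonal matrix with entry $\lambda_{ij}$ for each antenna of BS $j$. Since $|\mathbf c_{i+1}-\mathbf c_i|=s_i/\sqrt2$,
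$$3^{-\beta}\boldsymbol\Lambda_i\preceq\boldsymbol\Lambda_{i+1}\preceq\boldsymbol\Lambda_i .\tag{6}$$

In each block, define
$$\boldsymbol\Delta=\mathbf X-\mathbb E[\mathbf X|S],\qquad \boldsymbol\Sigma_i=\mathbb E[\boldsymbol\Delta^*\boldsymbol\Lambda_i\boldsymbol\Delta\,|\,S],$$
$$\mathbf M_i=\mathbf I_T+\boldsymbol\Sigma_i,\qquad \tilde{\boldsymbol\Delta}_i=\boldsymbol\Lambda_i^{1/2}\boldsymbol\Delta\mathbf M_i^{-1/2}.$$
Thus $\mathbf M_i$ is the covariance of noise plus interference when all links shorter than $s_i$ are weakened to about $s_i^{-\beta}$. Define the potential
$$\Psi_q(S)=\sum_{i<I}A_i\sum_{b=1}^n\ln\det\mathbf M_i(b)\ge0,\qquad A_i=2^iB .$$

Call $S$ *stable for $q$* if the following holds conditionally on each value of $S$. For every further observation $U$, revealing $U$ lowers the expected potential by at most $I(W;U)$.

**Lemma 3.** *Every $S$ has a refinement $S'$ that is stable for $q$ and satisfies*
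$$I(W;S'|S)\le\mathbb E\Psi_q(S)-\mathbb E\Psi_q(S').$$

*Proof.* Fix the value of $S$. The function $\nu\mapsto\Psi_q(\nu)-H(\nu)$ is continuous on the finite-dimensional simplex of message laws. Its convex envelope at the current law is therefore attained by a finite mixture, and each component of that mixture lies on the envelope.

Let $S'$ also reveal the component. Comparison with the trivial mixture gives the stated inequality. Jensen's inequality for the envelope gives stability. $\square$

We use Talagrand's inequality [23] in the following form. A law $Q$ on $\mathbb C^m$ can be coupled to the standard complex Gaussian law $\gamma$ with mean squared distance at most $D(Q\|\gamma)$.

**Lemma 4.** *Let $S$ be stable for $q$, and let $i<I$. Statements (a) and (b) hold conditionally on each value of $S$.*

*(a) For an observation $U$, let $\bar{\boldsymbol\Delta}=\mathbb E[\tilde{\boldsymbol\Delta}_i|U]$. Let $\tilde{\mathbf M}=\mathbf M_i^{-1/2}\mathbf M_i'\mathbf M_i^{-1/2}$, where $\mathbf M'_i$ is the value of $\mathbf M_i$ after $U$ is revealed. Then*
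$$\mathbb E\|\bar{\boldsymbol\Delta}\|^2+\mathbb E\|\tilde{\mathbf M}^{1/2}-\mathbf I\|^2\le I(W;U)/A_i .$$

*(b) For deterministic row vectors $\mathbf u(b)$,*
$$\mathbb E\|\mathbf u\tilde{\boldsymbol\Delta}_i\|^2\le T\|\mathbf u\|^2/A_i .$$

*(c) Let $\mathbf h$ be standard Gaussian and independent of $(W,S)$ given $F$, with $I(\mathbf h;F)\le nB$. If $\boldsymbol\Theta$ is diagonal and $0\preceq\boldsymbol\Theta\preceq\theta\boldsymbol\Lambda_i$, then, averaging also over $S$,*
$$\mathbb E\|\mathbf h\boldsymbol\Theta^{1/2}\boldsymbol\Delta\mathbf M_i^{-1/2}\|^2\le4\theta nT .$$

*Proof.* By the law of total covariance, the expected decrease of $\sum_b\ln\det\mathbf M_i(b)$ is
$$\mathbb E\|\bar{\boldsymbol\Delta}\|^2+\sum_b\mathbb E\operatorname{tr}\big(\tilde{\mathbf M}-\mathbf I-\ln\tilde{\mathbf M}\big).$$
This is nonnegative at every level, so stability bounds each level separately. Since $x-1-\ln x\ge(\sqrt x-1)^2$, statement (a) follows.

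For (b), let $Y$ be a unit-norm linear functional of $\tilde{\boldsymbol\Delta}_i$, with variance $v$. Apply (a) to $U=\sqrt t\,Y+\mathcal{CN}(0,1)$. The mutual information is at most $tv$, and linear estimation gives $\mathbb E\|\bar{\boldsymbol\Delta}\|^2\ge tv^2/(1+tv)$. Letting $t\to0$ gives $v\le1/A_i$. Summing over the $T$ symbols of each block proves (b).

For (c), Talagrand's inequality gives a standard Gaussian $\mathbf h^0$, independent of $(W,S)$, with $\mathbb E\|\mathbf h-\mathbf h^0\|^2\le nB$. With $\mathbf h^0$ in place of $\mathbf h$, the mean square is at most
$$\theta\sum_b\mathbb E\operatorname{tr}\boldsymbol\Sigma_i\mathbf M_i^{-1}\le\theta nT.$$
By (b), the difference contributes at most $\theta nTB/A_i\le\theta nT$. The triangle inequality completes the proof. $\square$

### B. Interference Floor Characterization

The next lemma is the central limit theorem. It holds conditionally on the channel coefficients, and it assumes nothing about the code.

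**Lemma 5.** *Let $S$ be stable for $q$, fix its value, and let $i<I$. Let $(U,\mathbf V_0)$ be jointly distributed with $W$, where $U$ is a random vector and $\mathbf V_0\in\mathbb C^{nT}$ is square integrable. Let $\mathbf v_t,\mathbf z_t$ be standard complex Brownian motions, independent of each other and of $(W,U,\mathbf V_0)$. Put*
$$\mathbf V_t=\mathbf V_0+\big(\mathbf v_t\tilde{\boldsymbol\Delta}_i+\mathbf z_t\mathbf M_i^{-1/2}\big)/\sqrt3 .$$
*Let $\mathbf n$ be standard Gaussian and independent of everything else. Then the laws of*
$$(U,\mathbf v_1,\mathbf V_1)\quad\text{and}\quad(U,\mathbf v_1,\mathbf V_0+\mathbf n/\sqrt3)$$
*have a coupling in which the first two components agree and the third components have mean squared distance at most*
$$\frac1{A_i}\int_0^1I(W;U,\mathbf v_t,\mathbf V_t)\,dt .$$

*Proof.* See Appendix B. $\square$

Let $\tilde{\mathbf y}_k$ be the output of user $k$ after independent Gaussian noise has been added, raising its noise covariance from $\mathbf I_T$ to $\mathbf M_0$. Put $\rho=Pn_\Phi w^{-\beta}$. The next theorem shows that this added noise costs only a constant per symbol.

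**Theorem 2.** *If $S$ is stable for $q$ and user $k$ belongs to $q$, then*
$$H(W_k|\tilde{\mathbf y}_k,\mathbf G,S)\le 2H(W_k|\mathbf y_k,\mathbf G)+nT\,(C\ln\xi_k+2\rho).$$

*Proof.* See Appendix C. $\square$

The constant is independent of $P$, $B$, $T$, and $n$. The term $\rho$ vanishes as the window grows.

### C. Ergodic Spectral Efficiency Characterization

Let $W_q$ collect the messages of square $q$, and let $n_q$ be its number of BSs. The next lemma is the only place where we use the absence of data sharing.

**Lemma 6.** *If $S$ is stable for $q$, then*
$$H(W_q|S)\le nT\Big(\mu n_q\ln B+Cs^2+C\sum_{k\in q}\ell_k\Big)+\sum_{k\in q}H(W_k|\tilde{\mathbf y}_k,\mathbf G,S).$$

*Proof.* See Appendix D. $\square$

It remains to pay for the side information. Stabilizing the first square has a cost that grows with $\ln P$. Because the pathloss is a power law, moving from one square to the next costs only a constant per unit area on average.

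**Theorem 3.** *For all $B,T\ge1$ and all $P$,*
$$R_P(B)\le\mu\log_2B+c_0 .$$

*Proof.* Visit the squares in depth-first order of the dyadic subdivision, starting with side information $F$. On arriving at $q$ with side information $S_q^-$, use Lemma 3 to obtain a stable refinement $S_q$. Then reveal $W_q$ and move on. At the end all messages are known, so
$$H(W)=\sum_qI(W;S_q|S_q^-)+\sum_qH(W_q|S_q).\tag{7}$$

Suppose that consecutive squares $q,q'$ first have a common ancestor at level $i'$. Their weights at levels $i\ge i'$ agree. At a level $i<i'$, their weights differ by a factor of at most $(1+2^{i'-i+1})^\beta$. Hence, for the same side information,
$$\Psi_{q'}-\Psi_q\le nT\beta\sum_{i<i'}2^iB\ln(1+2^{i'-i+1})\le CnTB\,2^{i'} .$$
There are $3\cdot4^{I-i'}$ such moves. All moves together therefore raise the potential by at most $CnTB4^I\le CnTw^2$.

Revealing $W_q$ does not raise the expected potential. By the power constraint and Jensen's inequality, the initial expected potential is at most $nT\,2^IB\ln(1+Pn_\Phi)$. Since $2^IB\le w\sqrt B$, Lemma 3 and telescoping give
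$$\sum_qI(W;S_q|S_q^-)\le nT\big(w\sqrt B\ln(1+Pn_\Phi)+Cw^2\big).$$

Bound the second sum in (7) by Lemma 6 and Theorem 2. Fano's inequality removes the terms $H(W_k|\mathbf y_k,\mathbf G)$ as $n\to\infty$. The sum capacity in nats is thus at most
$$\mu n_\Phi\ln B+Cw^2+C\sum_k\ell_k+w\sqrt B\ln(1+Pn_\Phi)+2KPn_\Phi^2w^{-\beta}.$$
Take expectations, apply (4), and divide by $w^2$. The last two terms vanish as $w\to\infty$, because $\beta>2$. $\square$

Theorems 1 and 3 prove (1).

**Remark 2.** Location-dependent codebook sizes do not change (1). Suppose user $k$ sends $B_k$ bits per block, with network average at most $B$. Talagrand's inequality then gives $nB_k$ in place of $nB$. This adds at most $CB_k/B$ per symbol to that user's terms in Theorem 2 and Lemma 6. The sum of these additions is $O(n_\Phi)$.

## V. Optimum Number of Feedback Bits and Comparisons

**Corollary 1.** *There are constants $c_2,c_3,T_0$, independent of $T$,such that for $T\ge T_0$,*
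$$\Big|\max_BR_{\rm Net}(B)-\mu\log_2T\Big|\le c_2,$$
*and every maximizer satisfies*
$$T/c_3\le B^\star\le c_3T .$$

*Proof.* Put $x=B/T$. For $B\ge1$, (1) gives
$$\big|R_{\rm Net}(B)-\mu\log_2T-(\mu\log_2x-Kx)\big|\le c_0 .$$
The function $\mu\log_2x-Kx$ is bounded above, and it tends to $-\infty$ as $x\to0$ and as $x\to\infty$. Comparison with $B=T$ proves both claims among $B\ge1$. Since $R_{\rm Net}(0)\le R(1)\le c_0$, the choice $B=0$ is not optimal for large $T$. $\square$

The table compares this result with the laws in [1].

| Transmission | Feedback bits | Net spectral efficiency as $T\to\infty$ |
|---|---|---|
| MRT, serving link reported [1] | about $(N-1)\log_2T$ | bounded |
| ZF, serving link reported [1] | about $(N-1)\frac\beta2\log_2T$ | bounded |
| Optimal quantizer and code | $\Theta(T)$ | $\mu\log_2T+O(1)$ |

Theorem 3 also shows that $O(\log T)$ feedback bits give at most $\mu\log_2\log_2T+O(1)$, whatever the code.

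The two answers are related. When $L$ is of order $T$, the quantizer of Lemma 1 spends about $N\frac\beta2\log_2T$ bits on the serving BS. This has the form of the ZF law in [1]. Almost all the remaining bits describe $\Theta(T)$ interfering links at a constant average number of bits each.

## VI. Conclusions

We determined the capacity per cell of a Poisson downlink with limited feedback and no data sharing, within a constant gap, for every coherence time. In the interference-limited regime, $B$ feedback bits have the effect of an SNR of $B^{\beta/2-1}$, and each cell obtains $NK/(N+K)$ signal dimensions. The optimum feedback is linear in the coherence time.

The result has limits. We did not optimize $c_0$ or identify the constant in $B^\star=\Theta(T)$, so the theorems give scaling laws rather than design values. The scheme waits for matching states and has a very long delay.

Corollary 1 also assumes that decoders know the feedback of their square at no cost. Without this knowledge, Remark 1 with $B=\lfloor\sqrt T\rfloor$ and Theorem 3 place the best net spectral efficiency between $\frac\mu2\log_2T-O(1)$ and $\mu\log_2T+O(1)$. Closing that gap remains open. So do the effects of training overhead and of feedback that depends on the received data.

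## Appendix A: Proof of Theorem 1

If $B<C_1$, the bound is trivial for large enough $c_0$. Otherwise take $L=\lfloor B/C_1\rfloor$ and $\Gamma=L^\kappa\le P$.

Choose a representative $f$ of each orbit of $\tau$. The $i$th occurrences of the states $f,\tau f,\dots,\tau^{N+K-1}f$ form one group of blocks for Lemma 2. These states are equally likely, so all but $o(n)$ blocks belong to complete groups. The current state and its past occurrences determine what is sent, so the scheme is causal.

Put $\hat\sigma=1/\|\hat{\mathbf E}^{-1}\|$, with $\hat\sigma=0$ if $\hat{\mathbf E}$ is singular. The BS sends
$$\mathbf u=\sqrt P\,\hat\sigma\,\hat{\mathbf E}^{-1}\mathbf s ,$$
where $\mathbf s$ contains independent standard Gaussian symbols, $N$ for each user. It is silent when $\hat\sigma=0$. Its power in any block is at most $P$.

Given the feedback, the channel errors have mean zero. They are independent across links and blocks, and independent of the inputs. Each output in Lemma 2 is therefore the desired symbol with gain $\sqrt P\hat\sigma$, plus an uncorrelated disturbance of variance at most $1+PV_k$.

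The map $\tau$ only changes row and column phases of $[\hat g_{km}]$, so $\hat\sigma$ and $V_k$ are constant on each orbit. The linear-estimation bound for Gaussian inputs gives user $k$ the rate
$$\frac N{N+K}\,\mathbb E\ln\Big(1+\frac{P\hat\sigma^2}{1+PV_k}\Big)\ge\frac N{N+K}\,\mathbb E\big[\ln(1+\Gamma\hat\sigma^2)-\ln(1+\Gamma V_k)\big].$$
By (5) and Jensen's inequality, $\mathbb E\ln(1+\Gamma V_k)\le C\ell_k$.

Let $\mathbf E$ be defined like $\hat{\mathbf E}$, using the true direct channels of one block. We have
$$\sigma_{\min}(\mathbf E)\le\sigma_{\min}(\hat{\mathbf E})+\|\mathbf E-\hat{\mathbf E}\|,\qquad \hat\sigma^2\ge\frac{\sigma_{\min}^2(\hat{\mathbf E})}{NK}.$$
It follows that
$$\Gamma\sigma_{\min}^2(\mathbf E)\le2NK(1+\Gamma\hat\sigma^2)\big(1+\Gamma\|\mathbf E-\hat{\mathbf E}\|^2\big).$$

By (5), the last factor has expected logarithm at most $C\sum_{k'}\ell_{k'}$, where the sum is over the users of the cell. The blocks of $\mathbf E$ are square Gaussian matrices with rows scaled by $r_{k'}^{-\beta/2}$. Hence $\mathbb E\ln\sigma_{\min}^2(\mathbf E)\ge-C\sum_{k'}\ell_{k'}$.

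The sum rate of the cell is thus at least $\mu\ln B-C\sum_{k'}\ell_{k'}$ nats. Summing over cells and applying (4) proves the theorem. $\square$

## Appendix B: Proof of Lemma 5

We use the following theorem [20, Cor. 3.7]. Let $\Xi_t=\Xi_0+\int_0^t\sigma_u\,dB_u$, where $\sigma$ is adapted and $\mathbb E\int_0^1\|\sigma_u\|^2du<\infty$. Then there is a process $\hat\Xi$ with the same law as $\Xi$ at each fixed time, which solves
$$d\hat\Xi_t=\hat\sigma(t,\hat\Xi_t)\,d\hat B_t,\qquad (\hat\sigma\hat\sigma^{\mathsf T})(t,\Xi_t)=\mathbb E[\sigma_t\sigma_t^{\mathsf T}|\Xi_t].$$
After extending the probability space, any measurable factorization of this conditional covariance may be used [25, Thm. II.7.1′].

Apply the theorem to the real and imaginary parts of $\Xi_t=(U,\mathbf v_t,\mathbf V_t)$. Let $\bar{\boldsymbol\Delta}_t$ and $\tilde{\mathbf M}_t$ be the quantities in Lemma 4(a) for the observation $\Xi_t$.

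The increments are circularly symmetric and uncorrelated between blocks. Within a block, their conditional covariances are
$$d\mathbf v^*d\mathbf v=\mathbf I\,dt,\qquad d\mathbf v^*d\mathbf V=\frac{\bar{\boldsymbol\Delta}_t}{\sqrt3}\,dt,\qquad d\mathbf V^*d\mathbf V=\frac{\bar{\boldsymbol\Delta}_t^*\bar{\boldsymbol\Delta}_t+\tilde{\mathbf M}_t}{3}\,dt .$$
The mimicking process can therefore be written with $\hat U$ constant and
$$d\hat{\mathbf V}_t=\big(d\hat{\mathbf v}_t\,\bar{\boldsymbol\Delta}_t+d\hat{\mathbf z}_t\,\tilde{\mathbf M}_t^{1/2}\big)/\sqrt3 .$$
Here the coefficients are evaluated at $\hat\Xi_t$. The processes $\hat{\mathbf v},\hat{\mathbf z}$ are independent standard complex Brownian motions, independent of $(\hat U,\hat{\mathbf V}_0)$.

Take $\mathbf n=\hat{\mathbf z}_1$. Itô's isometry and the equality of the marginals at each time give
$$\mathbb E\big\|\hat{\mathbf V}_1-\hat{\mathbf V}_0-\mathbf n/\sqrt3\big\|^2=\frac13\int_0^1\mathbb E\big(\|\bar{\boldsymbol\Delta}_t\|^2+\|\tilde{\mathbf M}_t^{1/2}-\mathbf I\|^2\big)\,dt .$$
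Lemma 4(a) completes the proof. $\square$

## Appendix C: Proof of Theorem 2

We need two facts about Gaussian noise in $\mathbb C^m$.

First, suppose $\mathbf e$ is circular Gaussian with covariance at least $\sigma^2\mathbf I$, and is independent of $(\mathbf V,\mathbf V')$. Then
$$|h(\mathbf V+\mathbf e)-h(\mathbf V'+\mathbf e)|\le\frac{2\sqrt m}{\sigma}\big(\mathbb E\|\mathbf V-\mathbf V'\|^2\big)^{1/2}.\tag{8}$$
This follows from the HWI inequality for Lebesgue measure [22, Cor. 20.13]. That inequality bounds an entropy difference by the Wasserstein distance times the square root of the Fisher information, which here is at most $4m/\sigma^2$. By the Cauchy–Schwarz inequality, (8) also holds for conditional entropies.

Second, let $\mathbf V,\mathbf e_1,\mathbf e_2$ be independent, with $\mathbf e_1,\mathbf e_2$ circular Gaussian of covariances $\mathbf K_1,\mathbf K_2$. Then
$$h(\mathbf V+\mathbf e_1+\mathbf e_2)-h(\mathbf V+\mathbf e_1)\le\ln\det(\mathbf I+\mathbf K_1^{-1}\mathbf K_2).\tag{9}$$
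Indeed, the left side equals $I(\mathbf e_2;\mathbf V+\mathbf e_1+\mathbf e_2)$, which is at most $I(\mathbf e_2;\mathbf e_1+\mathbf e_2)$.

**Step 1: Adding noise in stages.** All information quantities below are conditioned on $S$. Those involving outputs are also conditioned on $\mathbf g_k$, since the other users' channels are then irrelevant. Put
$$\eta=\frac{H(W_k|S)}{nT},\qquad e=\frac{H(W_k|\tilde{\mathbf y}_k,\mathbf g_k,S)}{nT},\qquad \varepsilon=\frac{H(W_k|\mathbf y_k,\mathbf G)}{nT}.$$

Let $\epsilon_i=2^{-i/3}$ and $\boldsymbol\Omega_i=\mathbf I+\epsilon_i\boldsymbol\Sigma_i$. By (6),
$$\boldsymbol\Omega_{i+1}\preceq\boldsymbol\Omega_i\preceq C\boldsymbol\Omega_{i+1},\qquad \boldsymbol\Omega_{i+1}\succeq C^{-1}\epsilon_i\mathbf M_i .\tag{10}$$
Let $\mathbf y^{(i)}$ be the output with noise covariance $\boldsymbol\Omega_i$, so that $\mathbf y^{(0)}=\tilde{\mathbf y}_k$. Define
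$$J_i=\frac{h(\mathbf y^{(i)}|W_k)-h(\mathbf y^{(i+1)}|W_k)}{nT}.$$

Adding noise increases $h(\mathbf y)$. Therefore
$$I(W_k;\mathbf y^{(i+1)})-I(W_k;\mathbf y^{(i)})\le nTJ_i .$$
By (9), the passage from $\mathbf y_k$ to $\mathbf y^{(I)}$ costs at most $\sum_b\mathbb E\operatorname{tr}\boldsymbol\Sigma_I\le nT\rho$. Hence
$$e\le\varepsilon+\rho+\sum_{i<I}J_i .\tag{11}$$

By (9) and (10), we always have $J_i\le C$. We use this bound at the levels with $s_i<4r_k$, of which there are at most $C\ln\xi_k$.

**Step 2: Separating an unreported part of the channel.** Suppose now that $s_i\ge4r_k$. The triangle inequality and (3) give
$$\lambda_{ij}\le a_{kj}\le\theta\lambda_{ij},\qquad\theta=\xi_k(2s_i)^\beta .$$
On an enlarged probability space, write
$$\mathbf g_k=\mathbf h'\boldsymbol\Theta^{1/2}+\mathbf v(\boldsymbol\Lambda_i/3)^{1/2}.$$
Here $\mathbf h',\mathbf v$ are independent standard Gaussians, and $\boldsymbol\Theta$ is diagonal with entries $a_{kj}-\lambda_{ij}/3$. Conditioning on $(\mathbf h',\mathbf v)$ instead of $\mathbf g_k$ does not change $J_i$.

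Only the report $F_k$ depends on these vectors, so $I(\mathbf h',\mathbf v;F)\le nB$. Apply Talagrand's inequality conditionally on $(\mathbf h',F)$. It gives a standard Gaussian $\mathbf v^0$, independent of $(\mathbf h',W,S)$, with $\mathbb E\|\mathbf v-\mathbf v^0\|^2\le nB$. The triple $(\mathbf h',\mathbf v,\mathbf v^0)$ can be taken independent of $(W,S)$ given $F$. By Lemma 4(b),
$$\mathbb E\|(\mathbf v-\mathbf v^0)\tilde{\boldsymbol\Delta}_i\|^2\le nTB/A_i .\tag{12}$$

Split the noise of $\mathbf y^{(i+1)}$ into three independent parts, with covariances
$$\tfrac13\boldsymbol\Omega_{i+1},\qquad\tfrac13\mathbf I,\qquad\tfrac23\boldsymbol\Omega_{i+1}-\tfrac13\mathbf I\succeq\tfrac13\boldsymbol\Omega_{i+1}.$$
Subtract the known term $\mathbf g_k\mathbb E[\mathbf X|S]$, and multiply on the right by $\mathbf M_i^{-1/2}$. The output $\mathbf y^{(i+1)}$ becomes
$$\mathbf V_0+\big(\mathbf v\tilde{\boldsymbol\Delta}_i+\mathbf z\mathbf M_i^{-1/2}\big)/\sqrt3+\mathbf e,\qquad \mathbf V_0=\mathbf h'\boldsymbol\Theta^{1/2}\boldsymbol\Delta\mathbf M_i^{-1/2}+\mathbf e_0 .\tag{13}$$
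Here $\mathbf z$ is standard Gaussian. By (10), both $\mathbf e_0$ and $\mathbf e$ have covariance at least $C^{-1}\epsilon_i\mathbf I$.

The output $\mathbf y^{(i)}$ becomes (13) plus independent Gaussian noise of covariance at most $\epsilon_i\mathbf I$.

**Step 3: Replacing the interference by Gaussian noise.** In both outputs, first replace $\mathbf v$ by $\mathbf v^0$. Then apply Lemma 5 with $U=(W_k,\mathbf h')$ and $\mathbf v_1=\mathbf v^0$.

Given $(\mathbf h',\mathbf v_t)$, the vector $\mathbf V_t$ is a linear image of $\boldsymbol\Delta$ plus independent Gaussian noise of covariance at least $C^{-1}\epsilon_i\mathbf I$. By Lemma 4(c), that linear image has mean energy at most $C\theta nT$. The Gaussian maximum-entropy bound and Jensen's inequality give
$$\frac{I(W;U,\mathbf v_t,\mathbf V_t)}{nT}\le\eta+\ln(1+C\theta/\epsilon_i)\le\eta+C(i+B+\ln\xi_k).\tag{14}$$

After the two replacements, (13) is $\mathbf V_0+\mathbf n/\sqrt3+\mathbf e$. By (9), the extra noise in $\mathbf y^{(i)}$ raises its entropy by at most $3\epsilon_inT$.

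The replacements themselves are controlled by (8), with $\mathbf e$ as the smoothing noise. Combining (12), (14), and Lemma 5 yields
$$J_i\le3\epsilon_i+C\sqrt{\frac{\eta+i+B+\ln\xi_k}{A_i\epsilon_i}}\le C\,2^{-i/3}\sqrt{1+i+\frac{\eta+\ln\xi_k}{B}} .$$
Substitution into (11) gives
$$e\le\varepsilon+\rho+C\ln\xi_k+C\sqrt{\eta/B}.\tag{15}$$

**Step 4: Removing $\eta$.** Lemma 4(c) at level zero gives
$$\frac{I(W_k;\tilde{\mathbf y}_k)}{nT}\le\ln\big(1+4\xi_k(2s)^\beta\big)\le C(B+\ln\xi_k).$$
Hence $\eta\le e+C(B+\ln\xi_k)$. Inserting this into (15) gives $e\le\varepsilon+\rho+C\ln\xi_k+C\sqrt e$. Since $C\sqrt e\le e/2+C^2/2$ and $\ln\xi_k\ge1$, we conclude that
$$e\le2\varepsilon+2\rho+C\ln\xi_k .\qquad\square$$

## Appendix D: Proof of Lemma 6

The argument follows the two-user MIMO interference channel bound [26], applied to two interlaced groups of cells.

**Step 1: Forming the groups.** Any $n_q$ points in a square of side $s$ lie on a path of length at most $Cs\sqrt{n_q}$ [27]. Order the BSs along such a path, and cut the list into consecutive tuples of $N+K$ BSs.

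In each tuple, put $K$ BSs into group $\mathcal A$ and the other $N$ into group $\mathcal B$. Put the fewer than $N+K$ leftover BSs into $\mathcal B$. Each tuple has $NK$ antennas in $\mathcal A$ and $NK$ users in $\mathcal B$. We match them bijectively.

Condition on $(\mathbf G,S)$ throughout. Subtract the known means and multiply the outputs by $\mathbf M_0^{-1/2}$, so that their noises are independent and standard. The chain rule gives
$$H(W_q)\le I(W;\tilde{\mathbf y}_{\mathcal B})+I(W;\tilde{\mathbf y}_{\mathcal A}|W_{\mathcal B},\tilde{\mathbf y}_{\mathcal B})+\sum_{k\in q}H(W_k|\tilde{\mathbf y}_k).\tag{16}$$

**Step 2: The first term.** Let $\mathbf o_k$ be the whitened contribution of BSs outside $q$ at user $k$. For such a BS, $D_{kj}\ge\delta_k$. By (3),
$$a_{kj}\le\theta_k\lambda_{0j},\qquad\theta_k=\xi_k(3s/\delta_k)^\beta .$$
Lemma 4(c) gives $\mathbb E\|\mathbf o_k\|^2\le4\theta_knT$.

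For BSs inside $q$, we have $\lambda_{0j}\ge(2s)^{-\beta}$. By Lemma 4(b), their contribution has mean energy at most
$$\frac{nT}{B}\,(2s)^\beta N\sum_ja_{kj}\le CnTB^\kappa\chi_k .$$
Hence $I(W;\tilde{\mathbf y}_k)\le nT(\kappa\ln B+C\ell_k)$.

The outputs are independent given $W$, and $\mathcal B$ has at most $\frac{NK}{N+K}n_q+K(N+K)$ users. Since $\ln B\le s^2$,
$$I(W;\tilde{\mathbf y}_{\mathcal B})\le nT\Big(\mu n_q\ln B+Cs^2+C\sum_{k\in q}\ell_k\Big).\tag{17}$$

**Step 3: The second term.** Reveal $\mathbf o_k+\mathbf z_k'$ for every $k\in q$, where the $\mathbf z_k'$ are fresh standard noises. These observations are independent of everything else given $W$. Revealing them therefore costs at most
$$nT\sum_k\ln(1+4\theta_k)\le CnT\sum_k\ell_k .$$

Because data are not shared, $W_{\mathcal B}$ and $F$ determine the inputs of group $\mathcal B$. Subtract their contributions and the revealed vectors from all outputs. What remains is the signal of group $\mathcal A$, plus independent Gaussian noises of variance two.

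Let $\mathbf G_1$ be the square channel matrix from the antennas of $\mathcal A$ to the matched users of $\mathcal B$. It is invertible almost surely. Let $\mathbf G_2$ be the channel matrix from those antennas to the users of $\mathcal A$.

Multiply the remaining outputs of the matched users by $\mathbf G_2\mathbf G_1^{-1}$, and subtract the result from those of $\mathcal A$. This leaves only Gaussian noise. The remaining mutual information per symbol is thus at most
$$Kn_q\ln2+\mathbb E\ln\frac{\det(\mathbf G_1^*\mathbf G_1+\mathbf G_2^*\mathbf G_2)}{|\det\mathbf G_1|^2}.\tag{18}$$

Stack $\mathbf G_1$ and $\mathbf G_2$ into $\mathbf G_0$. By Hadamard's inequality, the numerator is at most
$$\det(\mathbf I+\mathbf G_0\mathbf G_0^*)\le\prod_{k\in q}\big(1+\|\mathbf g_k(b)\|^2\big).$$
Its expected logarithm is therefore at most $C\sum_k\ell_k$.

For the denominator, a circular Gaussian $g$ and constants $x,y$ satisfy $\mathbb E\ln|xg+y|\ge\mathbb E\ln|xg|$, by Jensen's formula. Expand the determinant successively along the matched entries. Writing $j(k)$ for the BS of the antenna matched to user $k$, we obtain
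$$\mathbb E\ln|\det\mathbf G_1|^2\ge\sum_{k\text{ matched}}\big(\ln a_{k,j(k)}-1\big).$$

Matched pairs lie in the same tuple. By (3) and the bound on the path length, the right side is at least
$$-C\sum_{k\in q}\ell_k-Cs\sqrt{n_q}\ \ge\ -C\sum_{k\in q}\ell_k-Cs^2 .$$
Thus (18) is at most $Cs^2+C\sum_k\ell_k$. Combining this with (16) and (17) proves the lemma. $\square$
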